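\documentclass[aps,prd,onecolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Heavy Higgs Coupled to Vector-like Quarks: a Gauge-Protected Axion\\
without Stable Domain Walls or Heavy Relics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Camargo and Dias proposed a two Higgs doublet model in which the
breaking of a Peccei-Quinn symmetry gives TeV masses to vector-like quarks
coupled to a heavy Higgs boson. That symmetry is imposed by hand and has domain
wall number two. We construct a model with the same mass mechanism and heavy
Higgs couplings in which the symmetry is an accident of an anomaly-free
$SU(N)\otimes U(1)_X$ gauge group, completely broken by $N$ fundamental scalars
and a singlet. For $N=11$ the first operator violating it has dimension twelve,
every elementary string bounds exactly one domain wall, all new particles other
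than the axion decay promptly, and no gauge coupling has a Landau pole below
the reduced Planck mass. Recent four-dimensional models of a high-quality
post-inflationary axion retain either stable heavy relics or strings bounding
several walls; this model has neither. A base point has 2 TeV quarks, a
140 $\mu$eV axion and $C_{a\gamma}/C_{ag}=-4/3$.
\end{abstract}

\maketitle

\section{Introduction}

The 125 GeV Higgs boson behaves as in the Standard Model (SM), which leaves
little room for new quarks coupled to it. Such quarks may instead couple to a
second Higgs doublet. One then wants to know which symmetry separates the two
doublets, and why the quarks are light enough to be seen.

Alves, Camargo and Dias~\cite{ACD} answered both questions with the Peccei-Quinn
(PQ) symmetry that solves the strong CP problem~\cite{PQ}. In their model a
singlet $S$ has a vacuum expectation value (VEV) near $10^{11}$ GeV. A doublet
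and a singlet of vector-like quarks get masses of order
$\langle S\rangle^2/\Lambda$, where $\Lambda=2.4\times10^{18}$ GeV is the reduced
Planck mass. At low energy one has a type-I two Higgs doublet model (2HDM) whose
heavy Higgs boson $H$ couples to these quarks.

This solution of the strong CP problem is conditional. Planck-suppressed
operators can spoil it~\cite{quality,BarrSeckel}, and Ref.~\cite{ACD} assumes an
unspecified discrete symmetry that forbids them. With the given fields, and
without a Green-Schwarz term, no anomaly-free phase symmetry can do this. It
would have to preserve the phase $2\arg S$ of the quark mass determinant, and so
would allow the operator $S^2$ (cf.\ Sec.~2.1 of Ref.~\cite{LRS}). The same
factor of two gives stable domain walls~\cite{Sikivie} if the symmetry breaks
after inflation. In addition, the hypercharge coupling has a Landau pole near
$10^{12}$ GeV, as we show below.

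These difficulties are hard to remove together. Lu, Reece and Sun~\cite{LRS}
called this the quality/cosmology tension. In the strongest form, one asks for a
model in which, with all symmetries restored after inflation,
\begin{itemize}
\item[(a)] gauge invariance alone keeps the Planck-induced $\bar\theta$ below
$10^{-10}$;
\item[(b)] every elementary string bounds a single domain wall;
\item[(c)] no new heavy particle is stable;
\item[(d)] no gauge coupling has a Landau pole below $\Lambda$.
\end{itemize}

Three recent four-dimensional models come closest.\footnote{For composite axions
see Refs.~\cite{composite}. For constructions using extra dimensions see
Ref.~\cite{CraigMadden} and references therein.}
Di Luzio, Di Valeriano, Nardecchia and Nardi~\cite{DDNN} break
$SU(N)\otimes SU(N)$ to its diagonal subgroup and obtain one-wall strings. The
unbroken group confines and leaves a stable neutral baryon. Its abundance is
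controlled by an argument which, as they note, is not derived from first
principles. Banks, Kongsore and Weiner~\cite{BKW} use several $U(1)$ factors,
avoid fractionally charged relics and stay perturbative up to the Planck scale.
However, three of their four scalars form strings with five walls each, and
collapse of the network is established only if reheating does not restore those
three. Davighi, Greljo and Ponce D\'iaz~\cite{DGP} obtain decaying heavy quarks
with one $U(1)$ and two scalars. The wall numbers of their two singly wound
strings add up to at least ten, so the outcome depends on the dynamics of
multi-wall strings.

We present a model that satisfies (a)--(d) and keeps the TeV structure of
Ref.~\cite{ACD}. To our knowledge it is the first four-dimensional model shown to
have all four properties. The idea is to protect the axion with a non-Abelian
group that is \emph{completely} broken, by $N$ fundamentals forming a square
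matrix $\Sigma$. The order parameter $S\det\Sigma$ has high degree, which gives
(a). Its zeros are generically simple, which gives (b). No hidden charge
survives, which allows (c). Finally, only one chirality of each heavy fermion
needs an $SU(N)$ index, so the other can couple directly to the SM. No further
charged matter is needed for the decays, which allows (d).

Several ingredients are known. The identification of axion vacua by a continuous
group is due to Lazarides and Shafi~\cite{LS}. Protection by a determinant or by
$N$-ality appears in Refs.~\cite{DNU,LeeYin,Ardu}. Our breaking pattern and
strings are analogous to those of color-flavor locking~\cite{CFL}. Gauged $U(1)$
factors have been used to separate Higgs doublets~\cite{KOY} and to protect
axions accompanied by TeV fermions~\cite{DSU}. Lowering the wall number with a
quark coupled to the conjugate singlet appears, for example, in
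Ref.~\cite{Dias}.

Section~\ref{sec:model} defines the model and establishes (a).
Section~\ref{sec:pheno} establishes (b)--(d) and discusses the heavy Higgs boson.
We conclude in Sec.~\ref{sec:concl}.

\section{A two Higgs doublet model with vector-like quarks and an accidental
Peccei-Quinn symmetry}
\label{sec:model}

The gauge group is that of the SM times $SU(N)\otimes U(1)_X$, with $N\geq5$. No
global or discrete symmetry is imposed. The fields are listed in
Table~\ref{tab:fields}, where we use $Q=2X$ to avoid half-integers. The $N$
fundamentals $\Sigma_i$ are the columns of the $N\times N$ matrix $\Sigma$.

The fields $S$, $\Phi_{1,2}$, $\psi$ and $U$ are the counterparts of those in
Ref.~\cite{ACD}. Their $X$ charges are the PQ charges of that paper, with a
common shift of $-5/2$ for $\psi$ and $U$. The quark hypercharges are $1/6$ and
$2/3$ instead of $7/6$ and $5/3$.

\begin{table}[h]
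\[
\begin{array}{c|c|c|c}
\hline
\text{fermions} & \text{SM representation} & \text{left-handed} &
\text{right-handed}\\
\hline
q,\,L;\ u,\,d,\,e & \text{three families} & \mathbf 1_{-1} & \mathbf 1_{-1}\\
\psi & (\mathbf 3,\mathbf 2,1/6) & \mathbf 1_{-3} & \mathbf 1_{-7}\\
U & (\mathbf 3,\mathbf 1,2/3) & \mathbf 1_{-5} & \mathbf 1_{-1}\\
B & (\mathbf 3,\mathbf 1,-1/3) & \mathbf 1_{-9} & \mathbf 1_{-7}\\
F & (\mathbf 1,\mathbf 2,-1/2) & \mathbf 1_{5} & \mathbf 1_{7}\\
\zeta_1,\zeta_1',\zeta_{-3},\zeta_{-3}',\zeta_5 & (\mathbf 1,\mathbf 1,0) &
 2\times\mathbf 1_{1},\ 2\times\mathbf 1_{-3},\ \mathbf 1_{5} & \text{none}\\
D & (\mathbf 3,\mathbf 1,-1/3) & \mathbf N_{-1-2/N} & N\times\mathbf 1_{-1}\\
E & (\mathbf 1,\mathbf 2,-1/2) & N\times\mathbf 1_{-1} & \mathbf N_{-1-2/N}\\
n & (\mathbf 1,\mathbf 1,0) & N\times\mathbf 1_{-1} & \mathbf N_{-1-2/N}\\
\hline
\end{array}
\qquad
\begin{array}{c|c|c}
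\hline
\text{scalars} & \text{SM} & \\
\hline
S & (\mathbf 1,\mathbf 1,0) & \mathbf 1_{2}\\
\Phi_1 & (\mathbf 1,\mathbf 2,1/2) & \mathbf 1_{2}\\
\Phi_2 & (\mathbf 1,\mathbf 2,1/2) & \mathbf 1_{0}\\
\Sigma_i & (\mathbf 1,\mathbf 1,0) & N\times\mathbf N_{-2/N}\\
\hline
\end{array}
\]
\caption{\label{tab:fields} Field content. The symbol $\mathbf R_Q$ gives the
$SU(N)$ representation and the charge $Q=2X$.}
\end{table}

The new fermions get their masses from
\begin{align}
-\mathscr L_{\rm mass}={}&
\frac{g'}{\Lambda}S^2\,\overline{\psi_L}\psi_R
+\frac{g''}{\Lambda}S^{*2}\,\overline{U_L}U_R
+y_BS^*\overline{B_L}B_R+y_FS^*\overline{F_L}F_R\nonumber\\
&+\overline{D_L}\,\Sigma\,y_DD_R+\overline{E_R}\,\Sigma\,y_EE_L
+\overline{n_R}\,\Sigma\,y_nn_L\nonumber\\
&+\tfrac12h_1S^*\zeta_1\zeta_1+h_2S\zeta_1\zeta_{-3}+h_3S^*\zeta_{-3}\zeta_5
+\tfrac12h_1'S^*\zeta_1'\zeta_1'+h_2'S\zeta_1'\zeta_{-3}'+h.c.,
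\label{mass}
\end{align}
where $y_D$, $y_E$ and $y_n$ are invertible $N\times N$ matrices. The fields
$U_R$, $D_R$ and $E_L$ have the same quantum numbers as $u_R$, $d_R$ and $L$. We
define the latter as the combinations absent from Eq.~(\ref{mass}).

All SM fermions have the same $X$, so their Yukawa terms contain $\Phi_2$ and not
$\Phi_1$. This is the type-I structure. The pair $\psi$, $U$ is coupled instead
by $\Phi_1$, as in Ref.~\cite{ACD}:
\begin{equation}
-\mathscr L_{H}=y'\,\overline{\psi_L}\widetilde\Phi_1U_R
+y''\,\overline{U_L}\widetilde\Phi_1^\dagger\psi_R+h.c.,
\qquad\widetilde\Phi_a=\epsilon\Phi_a^* .
\label{yukH}
\end{equation}
Table~\ref{tab:fields} also allows the operators
\begin{equation}
\overline{\psi_L}\widetilde\Phi_1u_R,\quad
\overline{q}\,\widetilde\Phi_2U_R,\quad
\overline{\psi_R}\Phi_1B_L,\quad
\overline{q}\,\Phi_2D_R,\quad
\overline{E_L}\Phi_2e_R,\quad
L\Phi_1n_L,\quad
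L\Phi_2\zeta_1^{(\prime)},\quad
\frac{\kappa}{\Lambda}S\,\overline{F_R}\widetilde\Phi_2\zeta_5 ,
\label{decay}
\end{equation}
through which the new fermions decay. As in Ref.~\cite{ACD}, we take the mixing
of the TeV quarks with the SM quarks to be small, and we tune the electroweak
mass parameters.

\subsubsection{Cancellation of the gauge anomalies}

Consider first $D$, $E$ and $n$. There are three left-handed fundamentals of
$SU(N)$, with hypercharges adding up to $3(-1/3)=-1$. There are also three
right-handed ones, with hypercharges adding up to $2(-1/2)+0=-1$. All six have
the same $Q$. The $SU(N)^3$, $SU(N)^2Y$ and $SU(N)^2Q$ anomalies therefore
vanish.

The same counting applies to their $SU(N)$-singlet partners, so this sector does
not contribute to $YQ^2$, $Q^3$ or the gravitational anomaly of $Q$. Its other
contributions follow from $\sum(Q_L-Q_R)=-2$ for $D$ and $+2$ for $E$.

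Table~\ref{tab:anom} collects the remaining coefficients that involve $Q$. Every
column adds up to zero. The new fermions are vector-like under the SM, so they
add neither pure SM anomalies nor a Witten anomaly.

\begin{table}[h]
\[
\begin{array}{c|rrrrrr}
\hline
 & SU(3)^2Q & SU(2)^2Q & Y^2Q & YQ^2 & Q & Q^3\\
\hline
\text{SM} & 0 & -12 & 6 & 0 & -3 & -3\\
\psi & 8 & 12 & 2/3 & -40 & 24 & 1896\\
U & -4 & 0 & -16/3 & 48 & -12 & -372\\
B & -2 & 0 & -2/3 & -32 & -6 & -1158\\
F & 0 & -2 & -1 & 24 & -4 & -436\\
\zeta & 0 & 0 & 0 & 0 & 1 & 73\\
D,E,n & -2 & 2 & 1/3 & 0 & 0 & 0\\
\hline
\end{array}
\]
\caption{\label{tab:anom} Anomaly coefficients, left-handed minus right-handed.
The index of a fundamental is normalized to one.}
\end{table}

\subsubsection{Masses from spontaneous breaking of the $SU(N)\otimes U(1)_X$
symmetry}

The renormalizable potential of $\Sigma$ and $S$ is a general quadratic
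polynomial in $G=\Sigma^\dagger\Sigma$ and $s=|S|^2$. We take its quadratic part
to be positive definite, with the minimum at a positive definite $G_0$ and at
$s_0>0$. This is an open set of parameters. It contains, for example,
\begin{equation}
V=\lambda_\Sigma\Tr\left(G-\tfrac12V_\Sigma^2\mathbf 1\right)^2
+\lambda_S\left(s-\tfrac12V_S^2\right)^2,\qquad\lambda_\Sigma,\lambda_S>0 .
\end{equation}
After a change of basis among the $\Sigma_i$ we have
$G_0={\rm diag}(V_i^2/2)$ and $s_0=V_S^2/2$. By the polar decomposition, the
minima are
\begin{equation}
\Sigma=WG_0^{1/2},\quad W\in U(N),\qquad S=\sqrt{s_0}\,e^{i\sigma}.
\label{vac}
\end{equation}
They form the manifold $\mathcal V=U(N)\times S^1$.

A $U(1)_X$ rotation sets $\sigma=0$, and $SU(N)$ then acts transitively on the
matrices $W$ of given determinant. The gauge orbits in $\mathcal V$ are therefore
exactly the level sets of
\begin{equation}
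\theta=\arg\,(S\det\Sigma),\qquad\theta\simeq\theta+2\pi .
\label{theta}
\end{equation}
This angle is the axion, and there is no other Goldstone boson in this sector.
The $N^2$ gauge bosons and the $N^2+1$ radial modes are heavy.

No discrete hidden charge survives either. Suppose that $g\in SU(N)$ and
$e^{i\omega X}$ together leave Eq.~(\ref{vac}) invariant. Invariance of $S$ gives
$\omega=2\pi k$, and invariance of $\Sigma$ gives $g=e^{2\pi ik/N}\mathbf 1$. By
Table~\ref{tab:fields}, this transformation multiplies every fermion by $(-1)^k$
and leaves every boson unchanged. It is just fermion parity.

The fermions $B$, $F$, $D$, $E$, $n$ and $\zeta$ get masses linear in the large
VEVs. In contrast, $\psi_R$ differs in $X$ by two units from $\psi_L$ and by three
from $q$, while $U_L$ differs by two units from $U_R$ and $u_R$. Neither has a
renormalizable mass term before electroweak breaking, and
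\begin{equation}
M'=\frac{g'V_S^2}{2\Lambda},\qquad M''=\frac{g''V_S^2}{2\Lambda}.
\label{tev}
\end{equation}
The TeV masses of Ref.~\cite{ACD} now follow from gauge invariance.

The doublet potential also has the form found there. Its only phase-sensitive
renormalizable term is $\mu_{12}S\,\Phi_1^\dagger\Phi_2+h.c.$ This term has a
single minimum in $\arg(S\Phi_1^\dagger\Phi_2)$, so electroweak breaking adds no
degeneracy.

\subsubsection{Couplings of the axion}

The gauge fields cancel in
$\partial_j\theta={\rm Im}\,(S^{-1}D_jS+\Tr\Sigma^{-1}D_j\Sigma)$. For fields
taking values in $\mathcal V$, the Cauchy-Schwarz inequality then gives, in each
direction $j$,
\begin{equation}
|D_jS|^2+\Tr\,(D_j\Sigma)^\dagger D_j\Sigma\ \geq\
\tfrac12f_a^2(\partial_j\theta)^2,
\qquad
\frac1{f_a^2}=\frac1{V_S^2}+\sum_{i=1}^N\frac1{V_i^2}.
\label{fa}
\end{equation}
Equality holds for
\begin{equation}
D_jS=\tfrac i2f_a^2\,\partial_j\theta\;s_0^{-1}S,\qquad
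D_j\Sigma=\tfrac i2f_a^2\,\partial_j\theta\;WG_0^{-1}W^\dagger\,\Sigma .
\label{sat}
\end{equation}
This vector is tangent to $\mathcal V$ and changes $\theta$ at the same rate as
$(\partial_jS,\partial_j\Sigma)$. The difference of the two is tangent to a gauge
orbit, so a choice of gauge field achieves Eq.~(\ref{sat}). Integrating out the
heavy vectors thus leaves the canonical field $a=f_a\theta$.

Let $\varphi=\arg\det\Sigma$. In Eq.~(\ref{mass}) the two flavors in $\psi$ have
mass phase $2\sigma$, $U$ has $-2\sigma$ and $B$ has $-\sigma$. The $D$ quarks
together have $\varphi$. The QCD angle is shifted by the sum,
\begin{equation}
(4-2-1)\sigma+\varphi=\theta,\qquad\text{so that}\qquad C_{ag}=1 .
\label{cag}
\end{equation}
The QCD potential therefore has one minimum on the circle (\ref{theta}).

For the photon coupling each phase is weighted by twice the sum of the squared
electric charges in the multiplet. Including $F$ and $E$, whose phases are
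$-\sigma$ and $-\varphi$, we get
\begin{equation}
2\left(2\cdot\tfrac53-2\cdot\tfrac43-\tfrac13-1\right)\sigma
+2\left(\tfrac13-1\right)\varphi=-\tfrac43\,\theta .
\end{equation}
Thus $C_{a\gamma}=-4/3$. With the chiral results of Ref.~\cite{precise},
\begin{equation}
m_a=5.70\ \mu{\rm eV}\ \frac{10^{12}\ {\rm GeV}}{f_a},\qquad
g_{a\gamma\gamma}=\frac{\alpha_{\rm em}}{2\pi f_a}\left(-\frac43-1.92\right).
\label{ma}
\end{equation}
At fixed $m_a$, $|g_{a\gamma\gamma}|$ is about 4.4 times its value in
Ref.~\cite{ACD}, where $C_{a\gamma}/C_{ag}=8/3$.

\subsubsection{Planck-suppressed operators}

Assign $P=1$ to $\Sigma$, $D_L$, $E_R$ and $n_R$, and $P=0$ to the other fields.
The group $U(1)_P$ shifts $\theta$ and is the PQ symmetry of the model. Its
$SU(N)^2$ anomaly is $3-2-1=0$, so $SU(N)$ instantons respect it.

\emph{Up to Hermitian conjugation, $S\det\Sigma$ is the only gauge-invariant
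operator of dimension at most $N+1$ that violates $U(1)_P$.} To see this, note
that the center of $SU(N)$ acts as $e^{2\pi iP/N}$. An invariant operator with
$P>0$ therefore has $P\geq N$ and contains at least $N$ of the four fields just
listed. There are two cases.
\begin{itemize}
\item If it contains fermions, it contains at least two, and its dimension is at
least $(N-2)+3=N+1$. Equality requires $N-2$ factors of $\Sigma$, two fundamental
fermions and nothing else. That product has $X=-2$ and is forbidden.
\item If it is bosonic, it contains $N$ factors of $\Sigma$, with total $X=-1$,
and at most one more field. That field must be a SM singlet with $X=1$, so it is
$S$. The only $SU(N)$ singlet of degree $N$ in $\Sigma$ is $\det\Sigma$.
\end{itemize}
In particular, closing fermionic operators in loops offers no shortcut. Every
other source of $P$ violation costs at least one more power of $1/\Lambda$.

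We add $c\,S\det\Sigma/\Lambda^{N-3}+h.c.$ to the QCD potential, whose curvature
is $\chi=(75.5\ {\rm MeV})^4$~\cite{precise}. To first order in $c$, and for any
phase of $c$, the minimum moves by
\begin{equation}
|\bar\theta|\leq\frac{2|c|\Lambda^4}{\chi}\,\varepsilon^{N+1},\qquad
\varepsilon=\frac{(V_SV_1\cdots V_N)^{1/(N+1)}}{\sqrt2\,\Lambda}.
\label{quality}
\end{equation}

For numerical values we use the base point
\begin{equation}
N=11,\quad V_i=V_S=1.4\times10^{11}\ {\rm GeV},\quad
g'=g''=y_B=y_F=\tfrac12,\quad y_D=y_E=\tfrac12\,\mathbf 1 ,
\label{base}
\end{equation}
with $y_n$ and the $h$ couplings of order $10^{-2}$. The heavy charged fermions
then have mass $m_*=5\times10^{10}$ GeV, the neutral ones about $10^9$ GeV, and
\begin{equation}
M'=M''=2.0\ {\rm TeV},\quad f_a=4.0\times10^{10}\ {\rm GeV},\quad
m_a=141\ \mu{\rm eV},\quad
|g_{a\gamma\gamma}|=9.3\times10^{-14}\ {\rm GeV}^{-1}.
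\end{equation}
Since $\varepsilon=4.12\times10^{-8}$ and $\Lambda^4/\chi=1.0\times10^{78}$, we
obtain $|\bar\theta|\leq5\times10^{-11}|c|$. This is property (a). Taking $N=12$
lowers the bound to $2\times10^{-18}|c|$.

\section{Cosmology and phenomenology}
\label{sec:pheno}

\subsection{Strings and domain walls}

We have $\pi_0(\mathcal V)=\pi_2(\mathcal V)=0$, so the high-scale transition
produces neither walls nor monopoles. Strings are classified by
$\pi_1(\mathcal V)=\mathbb Z\times\mathbb Z$. In terms of the polar angle
$\vartheta$ around a string, the class $(k,l)$ is represented by
\begin{equation}
S=\sqrt{s_0}\,e^{ik\vartheta},\qquad
\Sigma={\rm diag}(e^{il\vartheta},1,\dots,1)\,G_0^{1/2}.
\label{string}
\end{equation}
The angle $\theta$ winds $k+l$ times. By Eq.~(\ref{cag}) the string bounds
$|k+l|$ walls. Both elementary strings, $(1,0)$ and $(0,1)$, bound exactly one.
This is property (b).

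Reference~\cite{LRS} stresses that one-wall strings must also be the ones that
form. In the Kibble mechanism~\cite{Kibble} the fields start in a smooth random
configuration, and strings lie along the zeros of $\Delta=S\det\Sigma$. The
differential
\begin{equation}
d\Delta=\det\Sigma\;dS+S\,\Tr\,({\rm adj}\,\Sigma\;d\Sigma)
\end{equation}
vanishes only if $S=\det\Sigma=0$ or if ${\rm rank}\,\Sigma\leq N-2$. These sets
have real codimension 4 and 8 in field space. By the transversality
theorem~\cite{GP}, a generic smooth map from three-dimensional space misses both,
and meets the rest of $\{\Delta=0\}$ transversally. Its zeros are then smooth
curves around which $\theta$ winds by $\pm2\pi$.

\emph{A generic initial configuration therefore contains only one-wall strings.}
No hierarchy among the VEVs and no upper bound on the reheating temperature were
used. The argument fails for the Abelian order parameters $\prod_i\phi_i^{p_i}$
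of Refs.~\cite{BarrSeckel,BKW,DGP}, because a generic zero of $\phi_i$ is a zero
of order $|p_i|$.

Strings with several walls are also energetically disfavored. Integrating
Eq.~(\ref{fa}) from the core radius $\delta$ to a distance $R$ bounds the
gradient energy per unit length from below by
\begin{equation}
\pi f_a^2\,(k+l)^2\ln(R/\delta).
\label{tension}
\end{equation}
For the configuration (\ref{string}), the gauge field solving Eq.~(\ref{sat}) is a
constant diagonal matrix times $d\vartheta$. It has no field strength outside the
core, so Eq.~(\ref{tension}) is the tension up to an $R$-independent core energy.

At large $R$, a string with $w=|k+l|\geq2$ therefore exceeds $w$ well separated
one-wall strings in tension by $\pi f_a^2w(w-1)\ln(R/\delta)$, up to core
energies. This includes the string $\Sigma\propto e^{i\vartheta}\mathbf 1$, which
has $w=N$. Analogous splittings are known in color-flavor-locked
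matter~\cite{CFL} and in Lazarides-Shafi models~\cite{Alice}.

Walls bounded by one-wall strings collapse under their own tension~\cite{VE}. We
rely on this standard result and have not simulated the network. Strings with
$k+l=0$ may remain. They are local strings without walls, with a tension of order
$V_S^2$, so that $G_N\mu\sim10^{-15}$ and they are harmless.

Simulations with a single complex scalar find the dark matter abundance for $m_a$
in the range 40--180 $\mu$eV~\cite{Buschmann} or 95--450
$\mu$eV~\cite{Saikawa}. The base point lies in both. Our string cores are
different, so this comparison is only indicative.

\subsection{Decays of the new particles}

We exhibit an open two-body channel for each new state. Choose the neutral
fermions $n$ and $\zeta$ lighter than $F$ and lighter than half of every heavy
boson. The base point satisfies this for gauge couplings above about $0.1$ and
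quartic couplings above about $10^{-2}$. Take the $h$ couplings real and nonzero.
Set to zero, for now, the allowed neutral mass terms not shown in
Eq.~(\ref{mass}), such as $Sn_Ln_L$ and $n_L\zeta_1$.

\emph{The fermions $D$, $E$, $n$ and $B$.} Each Dirac mass eigenstate of $D$, $E$
or $n$ has one chirality made entirely of the $SU(N)$ singlets $D_R$, $E_L$ or
$n_L$. Its coupling in Eq.~(\ref{decay}) is an independent renormalizable
parameter, which we take to be nonzero. It decays into a SM fermion and a Higgs
doublet. In the same way $B$ decays into $\psi$ and $\Phi_1$.

\emph{The fermions $\zeta$.} Their mass matrix is
\begin{equation}
\frac{V_S}{\sqrt2}
\begin{pmatrix}h_1&h_2&0\\h_2&0&h_3\\0&h_3&0\end{pmatrix}
\oplus\frac{V_S}{\sqrt2}
\begin{pmatrix}h_1'&h_2'\\h_2'&0\end{pmatrix}.
\label{zeta}
\end{equation}
The two determinants are proportional to $h_1h_3^2$ and $h_2'^2$, so all five
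states are massive. If the first component of an eigenvector of either block
vanished, the eigenvalue equation would set its other components to zero in turn.
Every state thus overlaps with $\zeta_1$ or $\zeta_1'$ and decays into $L\Phi_2$.

\emph{The doublet $F$.} It decays into $\zeta$ and $\Phi_2$ through the last
operator in Eq.~(\ref{decay}). At the base point
\begin{equation}
\Gamma_F\simeq\frac{|\kappa|^2V_S^2}{2\Lambda^2}\,\frac{m_F}{32\pi}
\simeq8\times10^{-7}\,|\kappa|^2\ {\rm GeV}.
\end{equation}

\emph{The heavy bosons.} A vector associated with the generator $T+xX$, where $T$
is an $SU(N)$ generator, couples to $n_L$ through $-x/2$ and to $n_R$ through
$T-x(1/2+1/N)$. These vanish together only if $x=0$ and $T=0$. A scalar
fluctuation $(\delta\Sigma,\delta S)$ couples to $n$ through $\delta\Sigma\,y_n$
and to $\zeta$ through the variation of Eq.~(\ref{zeta}). These vanish together
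only if the fluctuation does. Every heavy boson therefore decays into neutral
fermions.

\emph{The TeV states.} The quarks $\psi$ and $U$ decay through the first two
operators in Eq.~(\ref{decay}). The additional Higgs bosons decay as in the type-I
2HDM.

For $\kappa\sim1$ and renormalizable couplings of at least $10^{-4}$ in
Eq.~(\ref{decay}), the new fermions and the heavy bosons have widths of order
$10^{-7}$ GeV or more. Their lifetimes are then at most about $10^{-17}$ s, so
they are gone long before the axion starts to oscillate. Masses and widths depend
continuously on the parameters, so the conclusion persists when the omitted terms
are turned on with small coefficients. Property (c) thus holds on an open set of
parameters.

\subsection{Running of the gauge couplings}

At one loop $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$. The 2HDM has
$(b_Y,b_2,b_3)=(7,-3,-7)$, and $\psi$ and $U$ add $(2,2,2)$ above $M'$. Above
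$m_*$ there are $N+1$ down-type quarks and $N+1$ lepton doublets, which add
$(N+1)(10/9,\,2/3,\,2/3)$. We use
\begin{equation}
\alpha^{-1}_{Y,2,3}(m_Z)=(98.4,\ 29.6,\ 8.5),\qquad
\ln\frac{\Lambda}{m_Z}=37.81,\quad\ln\frac{\Lambda}{M'}=34.72,\quad
\ln\frac{\Lambda}{m_*}=17.69 .
\end{equation}
The results are in Table~\ref{tab:run}. All inverse couplings stay positive up to
$\Lambda$.

For comparison, the hypercharges $7/6$ and $5/3$ of Ref.~\cite{ACD} give
$b_Y=7+22=29$ above the quark threshold. Starting from
$\alpha_Y^{-1}(2\ {\rm TeV})=95.0$, that model reaches a pole at
$2\times10^{12}$ GeV.

\begin{table}[h]
\[
\begin{array}{l|c|c|c|ccc}
\hline
 & N & \text{dimension} & |\bar\theta|_{\max}/|c| &
\alpha_Y^{-1}(\Lambda) & \alpha_2^{-1}(\Lambda) & \alpha_3^{-1}(\Lambda)\\
\hline
\text{full model} & 11 & 12 & 5\times10^{-11} & 7.7 & 14.1 & 17.0\\
\text{full model} & 12 & 13 & 2\times10^{-18} & 4.6 & 12.2 & 15.2\\
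\text{reduced model} & 12 & 12 & 5\times10^{-11} & 19.7 & 26.1 & 28.1\\
\text{reduced model} & 13 & 13 & 2\times10^{-18} & 16.6 & 24.3 & 26.2\\
\hline
\end{array}
\]
\caption{\label{tab:run} Dimension of the first PQ-violating operator, the bound
(\ref{quality}) and the one-loop couplings at $\Lambda$, for the VEVs and Yukawa
couplings of Eq.~(\ref{base}). The reduced model is defined in
Sec.~\ref{sec:reduced}.}
\end{table}

The $SU(N)$ coupling is asymptotically free, with $b_N=-11N/3+2+N/6$. For the two
Abelian factors, the $2\times2$ matrix of inverse couplings is linear in
$\ln\mu$. Its slope is minus a Gram matrix of charges, so positivity at $\Lambda$
implies positivity at all lower scales. Its $YY$ entry is $\alpha_Y^{-1}$. We may
take it diagonal at $\Lambda$ with $\alpha_X^{-1}(\Lambda)=100$. Then
$b_X\simeq203$ gives $g_X\simeq0.14$ at the breaking scale. This completes
property (d) at one loop.

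Hypercharge has the smallest margin, so we also estimate its two-loop term,
$-\sum_jb_{Yj}\alpha_j/8\pi^2$. Here
$b_{Yj}=2\sum_{\rm Weyl}Y^2C_j+4\sum_{\rm scalars}Y^2C_j$, with $C_j$ the
quadratic Casimir. For $N=11$ and above $m_*$,
\begin{equation}
(b_{YY},\,b_{Y2},\,b_{Y3},\,b_{YN},\,b_{YX})\simeq(21.7,\ 24.5,\ 44,\ 100,\ 80).
\end{equation}
Along the one-loop solution with $\alpha_N\leq0.03$, the integrals
$\int\alpha_j\,d\ln\mu$ from $m_*$ to $\Lambda$ are at most about
$(0.62,\,0.79,\,0.84,\,0.53,\,0.18)$. Neglecting kinetic mixing, this lowers
$\alpha_Y^{-1}(\Lambda)$ by about 1.7. The range below $m_*$ adds about 0.4, and
the Yukawa terms act in the opposite direction. The shift is well inside the
margin of 7.7.

The extra matter does not make small SM instantons dangerous at the base point.
An instanton of size $1/\mu<1/V_S$ contributes to the axion potential through
$S\det\Sigma$. Its effect scales as
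$\mu^4(V_S/\mu)^{12}e^{-2\pi/\alpha_i(\mu)}\propto\mu^{b_i-8}$, which decreases
with $\mu$ because $b_2=7$ and $b_3=3$. At $\mu\sim V_S$ it is already suppressed
by $e^{-2\pi/\alpha_i}\lesssim10^{-69}$ and by the Yukawa couplings of the light
fermions.

\subsection{A reduced model with a single kind of string}
\label{sec:reduced}

The sector $\Sigma$, $D$, $E$, $n$ also works by itself. Add it to the SM with
one Higgs doublet $\Phi$, and gauge only $SU(N)$. The $SU(N)^3$ and $SU(N)^2Y$
anomalies cancel as before, and the arguments above apply with $S$ deleted.

The axion is now $\theta=\arg\det\Sigma$, again with $C_{ag}=1$ and
$C_{a\gamma}=-4/3$. The first PQ-violating operator is $\det\Sigma$, so $N+1$ is
replaced by $N$ in Eq.~(\ref{quality}). The fermions decay through
$\overline q\Phi D_R$, $\overline{E_L}\Phi e_R$ and $L\Phi n_L$, and the heavy
bosons decay into $n\bar n$.

The vacuum manifold is $U(N)$, with $\pi_1=\mathbb Z$. There is a single
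topological type of elementary string, it bounds one wall, and no topologically
stable local strings are left over. Properties (a)--(d) hold with the wider
margins shown in Table~\ref{tab:run}.

\subsection{Heavy Higgs-gluon effective coupling}

Return to the full model, with $\langle\Phi_1^0\rangle=v_1/\sqrt2$,
$v_1=vc_\beta$ and $v=246$ GeV. The neutral CP-even fluctuation of $\Phi_1$ is
$c_\alpha H-s_\alpha h$. For real couplings and negligible mixing with the SM
quarks, Eqs.~(\ref{yukH}) and (\ref{tev}) give the mass matrix of the new
charge-$2/3$ quarks,
\begin{equation}
\mathcal M=\begin{pmatrix}M'&y'v_1/\sqrt2\\y''v_1/\sqrt2&M''\end{pmatrix}.
\end{equation}
This is the matrix of the $X$ quarks in Ref.~\cite{ACD}. The couplings of $h$ and
$H$ to the new quarks, and their gluon fusion amplitudes, are therefore the same
functions of the parameters in the two models.

For $m_H$ well below the quark pair threshold, the low-energy theorem~\cite{LET}
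gives the contribution of the new quarks as
\begin{equation}
\mathscr L_{HGG}=\frac{\alpha_s}{12\pi v}\,r\,H\,G^b_{\mu\nu}G^{b,\mu\nu},\qquad
r=c_\alpha\,v\,\frac{\partial\ln|\det\mathcal M|}{\partial v_1}
=-\frac{c_\alpha c_\beta\,y'y''v^2}{M'M''-y'y''v_1^2/2}.
\label{r}
\end{equation}
The collider study of Ref.~\cite{ACD} used $r=N_Xyv/M_X$, which treats the
diagonal Yukawa couplings as equal free parameters. At fixed $y'$ and $y''$,
Eq.~(\ref{r}) falls instead as the inverse square of the quark mass. For
$y'y''=1$, $c_\alpha=1$, $c_\beta=0.38$ and 2 TeV quarks it gives
$|r|\simeq6\times10^{-3}$. We therefore neither carry over nor improve the
$H\to4\ell$ reach quoted there. The more direct collider test of the base point
is QCD pair production of its three TeV quarks.

\section{Conclusions}
\label{sec:concl}

We have derived from an anomaly-free gauge symmetry the structure that
Ref.~\cite{ACD} obtained from a global one: a PQ symmetry, a type-I 2HDM, and TeV
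vector-like quarks coupled to the heavy Higgs boson. The first PQ-violating
operator moves to dimension twelve, the domain wall number drops from two to one,
and the hypercharge Landau pole moves from about $10^{12}$ GeV to above the
reduced Planck mass.

The construction also goes beyond recent answers to the quality/cosmology
tension. Unlike Ref.~\cite{DDNN}, it has no confining hidden group and no stable
heavy particle. Unlike Refs.~\cite{BKW,DGP}, it has no elementary string with
more than one wall, even if every symmetry is restored after inflation. Both
features come from breaking $SU(N)$ completely with fundamentals, and both
persist in a reduced model with no new TeV states.

We have not computed the axion abundance produced by these strings, followed the
running of the Yukawa and quartic couplings, or fitted neutrino masses. The model
can be tested through the ratio $C_{a\gamma}/C_{ag}=-4/3$ and through its quarks.
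For equal VEVs and $N=11$, their mass is tied to that of the axion by
$M'\simeq4.1\,g'\ {\rm TeV}\times(141\ \mu{\rm eV}/m_a)^2$.

\begin{thebibliography}{99}
\bibitem{ACD} A.~Alves, D.~A.~Camargo and A.~G.~Dias, arXiv:1511.04449.
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. {\bf 38}, 1440
(1977); S.~Weinberg, Phys. Rev. Lett. {\bf 40}, 223 (1978); F.~Wilczek, Phys.
Rev. Lett. {\bf 40}, 279 (1978).
\bibitem{quality} M.~Kamionkowski and J.~March-Russell, Phys. Lett. B {\bf 282},
137 (1992); R.~Holman {\it et al.}, Phys. Lett. B {\bf 282}, 132 (1992).
\bibitem{BarrSeckel} S.~M.~Barr and D.~Seckel, Phys. Rev. D {\bf 46}, 539 (1992).
\bibitem{LRS} Q.~Lu, M.~Reece and Z.~Sun, JHEP {\bf 07}, 227 (2024),
arXiv:2312.07650.
\bibitem{Sikivie} P.~Sikivie, Phys. Rev. Lett. {\bf 48}, 1156 (1982).
\bibitem{composite} A.~Azatov {\it et al.}, arXiv:2510.18538; S.~Hor, Y.~Nakai,
M.~Suzuki and J.~Xu, arXiv:2604.26010.
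\bibitem{CraigMadden} N.~Craig and A.~Madden, arXiv:2606.16445.
\bibitem{DDNN} L.~Di Luzio, S.~Di Valeriano, M.~Nardecchia and E.~Nardi,
arXiv:2609.16110.
\bibitem{BKW} H.~Banks, M.~Kongsore and N.~Weiner, arXiv:2606.05276.
\bibitem{DGP} J.~Davighi, A.~Greljo and X.~Ponce D\'iaz, arXiv:2609.01712.
\bibitem{LS} G.~Lazarides and Q.~Shafi, Phys. Lett. B {\bf 115}, 21 (1982).
\bibitem{DNU} L.~Di Luzio, E.~Nardi and L.~Ubaldi, Phys. Rev. Lett. {\bf 119},
011801 (2017).
\bibitem{LeeYin} H.-S.~Lee and W.~Yin, arXiv:1811.04039; W.~Yin,
arXiv:2007.13320.
\bibitem{Ardu} M.~Ardu {\it et al.}, JHEP {\bf 11}, 090 (2020), arXiv:2007.12663.
\bibitem{CFL} M.~Alford, K.~Rajagopal and F.~Wilczek, Nucl. Phys. B {\bf 537},
443 (1999); A.~P.~Balachandran, S.~Digal and T.~Matsuura, Phys. Rev. D {\bf 73},
074009 (2006); E.~Nakano, M.~Nitta and T.~Matsuura, Phys. Rev. D {\bf 78}, 045002
(2008).
\bibitem{KOY} P.~Ko, Y.~Omura and C.~Yu, Phys. Lett. B {\bf 717}, 202 (2012).
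\bibitem{DSU} M.~Duerr, K.~Schmidt-Hoberg and J.~Unwin, arXiv:1712.01841.
\bibitem{Dias} A.~G.~Dias {\it et al.}, arXiv:1403.5760.
\bibitem{precise} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro,
JHEP {\bf 01}, 034 (2016).
\bibitem{Kibble} T.~W.~B.~Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{GP} V.~Guillemin and A.~Pollack, {\it Differential Topology}
(Prentice-Hall, 1974), Chap.~2.
\bibitem{Alice} C.~Chatterjee, T.~Higaki and M.~Nitta, arXiv:1903.11753; see also
{\it Alice and center strings in Lazarides-Shafi axion models}, arXiv:2612.29522.
\bibitem{VE} A.~Vilenkin and A.~E.~Everett, Phys. Rev. Lett. {\bf 48}, 1867
(1982).
\bibitem{Buschmann} M.~Buschmann {\it et al.}, Nature Commun. {\bf 13}, 1049
(2022).
\bibitem{Saikawa} K.~Saikawa, J.~Redondo, A.~Vaquero and M.~Kaltschmidt,
arXiv:2401.17253.
\bibitem{LET} J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl. Phys. B
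{\bf 106}, 292 (1976); M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and
V.~I.~Zakharov, Sov. J. Nucl. Phys. {\bf 30}, 711 (1979).
\end{thebibliography}

\end{document}
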